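\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\title{A short proof that $K_t$-minor-free graphs are $O(t)$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Luo proved that $K_t$-minor-free graphs are $O(t\log\log\log t)$-colourable, and Norin and Steiner improved this to $O(t)$. We give a short deterministic proof of the linear bound, and hence of the Liu--Luo theorem. It uses no reduction to small graphs and no fractional colouring. The main new step is a half-page proof, from first principles, that a $K_t$-minor-free graph $G$ with $\chi(G)>4t$ has two disjoint subgraphs of chromatic number at least $\chi(G)-4t$.
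\end{abstract}

\section{Introduction}

\paragraph{Previous results.}
Let $G$ be a graph with no $K_t$ minor. Wagner \cite{Wag} showed that $\chi(G)<2^t$. Kostochka \cite{Kos} and Thomason \cite{Tho} obtained the bound $O(t\sqrt{\log t})$, and Norin, Postle and Song \cite{NPS} obtained $O(t(\log t)^\beta)$ for every $\beta>1/4$. Delcourt and Postle \cite{DP} reduced the problem to graphs with $O(t\log^4t)$ vertices and deduced the bound $O(t\log\log t)$. Better colourings of these small graphs gave $O(t\sqrt{\log\log t})$ (Liu and Luo, and independently Lin \cite{Lin}), and then $O(t\log\log\log t)$ (Liu and Luo \cite{LL}).

Norin and Steiner \cite{NS} then proved that $\chi(G)=O(t)$. OpenAI \cite{OAI} extended this to list colouring, Gu and Xu \cite{GX} shortened that proof, and Postle and Wood \cite{PW} proved that $\chi(G)\le 200(t-1)$. The proofs in \cite{LL,NS,OAI,GX,PW} all have two parts. One colours small graphs by a probabilistic argument based on fractional colouring. The other is the Delcourt--Postle reduction, or a version of it, which is either cited or reproved.

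\paragraph{What is new.}
We prove the following theorem directly.

\begin{theorem}\label{main}
There is an absolute constant $D$ such that, for every integer $t\ge1$, every graph with chromatic number at least $165t+D$ has a $K_t$ minor.
\end{theorem}

Since $\log\log\log16>0$ (with natural logarithms), this gives the main theorem of \cite{LL} at full strength: for every $t\ge16$, every $K_t$-minor-free graph $G$ satisfies
\[
\chi(G)\le Ct\log\log\log t,\qquad\text{where } C=\frac{165+D}{\log\log\log16}.
\]
For large $t$ our bound is also smaller than $200(t-1)$. The constants are not optimised, and we claim nothing about list colouring.

The main contribution is the proof of Lemma~\ref{split}, which splits a $K_t$-minor-free graph into two parts that each keep all but $4t$ of its chromatic number. Postle, and Delcourt and Postle, identified this property, called \emph{chromatic separability}, as central; see \cite{DP}. Earlier proofs of it rely on a colouring theorem for small graphs and on a construction of a clique minor in many rounds. Ours uses only the definitions, so small graphs never have to be considered.

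The rest is an induction on $t$ that joins a bounded number of smaller clique minors. It simplifies the ``separable case'' of \cite{DP}, and needs neither woven subgraphs nor a rooted-minor theorem. From \cite{DP} we take the ideas of deleting induced paths cheaply, of using doubled path systems in Menger's theorem, and of making all connections inside one highly linked subgraph. Joining clique minors according to labels goes back to \cite{NPS}, and projective planes are used for this in \cite{PW}.

\paragraph{Notation.}
Graphs are finite and simple. For $X\subseteq V(G)$ we write $\chi(X)$ for $\chi(G[X])$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. The set $X$ is \emph{connected} if it is nonempty and $G[X]$ is connected. Two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{$K_t$-model} is a family of $t$ pairwise disjoint, pairwise adjacent connected sets, called \emph{branch sets}. A graph has a $K_t$ minor if and only if it has a $K_t$-model.

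\paragraph{Tools.}
We use Menger's theorem, Wagner's bound (only for bounded $t$), and two standard facts about connectivity. Neither fact mentions minors, and versions of both are already used in \cite{DP}. Here $k$ and $s$ are positive integers.

\begin{itemize}
\item[(A)] \emph{If $\chi(G)\ge4k$, then $G$ has a $k$-connected subgraph $H$ with $\chi(H)\ge\chi(G)-2k$.}
\item[(B)] \emph{If $\chi(G)>14s$, then $G$ has a subgraph $J$ with at least $2s$ vertices such that, for every partition of any $s$ vertices of $J$ into nonempty sets $Z_1,\dots,Z_n$, there are pairwise disjoint connected sets $T_1\supseteq Z_1,\dots,T_n\supseteq Z_n$ in $J$.}
\end{itemize}

Fact (A) is a weak form of a theorem of Nguyen \cite[Theorem 1.2]{Ngu}, which refines one of Gir\~ao and Narayanan \cite{GN}.

Fact (B) is a routine consequence of two theorems. Mader's theorem \cite[Theorem 1.4.3]{Die} says that a graph of average degree $d\ge4k$ has a $(k+1)$-connected subgraph of average degree greater than $d-2k$. Thomas and Wollan \cite{TW} proved that every $2s$-connected graph of average degree at least $10s$ is \emph{$s$-linked}: any $s$ disjoint pairs of vertices can be joined by disjoint paths.

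To deduce (B), take a subgraph of $G$ of minimum degree at least $14s$. The two theorems, with $k=2s$, give an $s$-linked subgraph $J$ of minimum degree greater than $2s$. Put $Z=\bigcup_i Z_i$, and greedily choose distinct neighbours $z'\in V(J)\setminus Z$ of the vertices $z\in Z$. Order each $Z_i$ cyclically, and use disjoint paths to join each $z'$ to the successor of $z$. Let $T_i$ be the union of the paths ending in $Z_i$. It is connected because of the edges $zz'$.

\section{Splitting the chromatic number}

\begin{lemma}\label{split}
Let $m,t\ge1$ be integers. If $G$ has no $K_t$ minor and $\chi(G)\ge m+4t$, then there are disjoint sets $K,L\subseteq V(G)$ with $\chi(K)\ge m$ and $\chi(L)\ge m$.
\end{lemma}

We surround a shrinking region by a few connected sets, as in the separator theorem of Alon, Seymour and Thomas \cite{AST}. The new idea is to keep \emph{two} families of such sets, which may overlap each other. A path that joins two sets in one family is coloured as a member of the other.

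\begin{proof}
A \emph{piece} is a connected set $A$ together with a subset $A^\circ\subseteq A$, its \emph{core}, such that $\chi(A^\circ)\le2$. The core need not be connected. A \emph{fence} is a pair $(\A,\B)$ of families of pieces such that $|\A|+|\B|\le2t-1$ and any two pieces in the same family are disjoint. A fence \emph{encloses} a set $K$ if all its pieces avoid $K$ and their cores cover $N(K)$.

The empty fence encloses every component of $G$. So we may choose a connected set $K$ with $\chi(K)\ge m$ and a fence $(\A,\B)$ enclosing it, with $|K|$ minimum and, subject to this, with as few pieces as possible. Every piece is adjacent to $K$, since otherwise it could be discarded.

We now choose a nonempty set $P\subseteq K$ and modify the fence.
\begin{itemize}
\item If $|\A|+|\B|\le2t-2$, let $P$ consist of one vertex of $K$. Add $P$ to $\B$, with core $P$.

\item Otherwise, by symmetry, $|\A|\ge t$. As $G$ has no $K_t$ minor, some two pieces $A_1,A_2\in\A$ are not adjacent. Hence $\chi(A_1^\circ\cup A_2^\circ)\le2$. Let $P$ be the vertex set of a shortest path in $G[K]$ from $K\cap N(A_1)$ to $K\cap N(A_2)$. This path is induced, so $\chi(P)\le2$. In $\A$, replace $A_1$ and $A_2$ by the single piece $A_1\cup P\cup A_2$, with core $A_1^\circ\cup A_2^\circ$. Add $P$ to $\B$, with core $P$. The total number of pieces is unchanged.
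\end{itemize}
In both cases the result is a fence, because $P$ avoids all the old pieces. Its pieces avoid $K\setminus P$, and its cores cover $X=N(K)\cup P$. It therefore encloses every component of $G[K\setminus P]$, and so $\chi(K\setminus P)<m$ by the minimality of $K$.

Since at most $2t-1$ cores cover $X$, we have $\chi(X)\le4t-2$, and so $\chi(G-X)\ge m$. The graph $G-X$ consists of $K\setminus P$ and $L=V(G)\setminus(K\cup N(K))$, with no edges between them. Hence $\chi(L)\ge m$.
\end{proof}

\section{Attaching clique models to a subgraph}

\begin{lemma}\label{attach}
Let $q,r,m\ge1$ be integers such that every graph with chromatic number at least $m$ has a $K_{3r}$ minor. Let $J,H_1,\dots,H_q$ be pairwise disjoint subgraphs of a $2qr$-connected graph $G$. Suppose that $|V(J)|\ge2qr$, and that each $H_i$ is $2r$-connected with $\chi(H_i)\ge m+4qr$. Then $G$ has $q$ pairwise vertex-disjoint $K_r$-models in which every branch set contains exactly one vertex of $J$.
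\end{lemma}

\begin{proof}
We identify paths with their vertex sets. Choose a set $S_i$ of $2r$ vertices in each $H_i$, and let $S=\bigcup_iS_i$. By Menger's theorem there are disjoint paths $P_x$ $(x\in S)$, where $P_x$ runs from $x$ to $J$. We may take each of them to be induced, so their union $W$ has $\chi(W)\le2|S|=4qr$. Hence each $H_i-W$ contains a $K_{3r}$-model $\M_i$.

By Menger's theorem in $H_i$, there are disjoint paths $Q_x$ $(x\in S_i)$ in $H_i$ and distinct branch sets $B_x\in\M_i$ such that $Q_x$ runs from $x$ to $B_x$. Choose the paths and the sets $B_x$ to minimise the total length of the paths. Call the other $r$ branch sets of $\M_i$ \emph{free}. No $Q_x$ meets a free set, since otherwise it could be stopped there.

For $x\in S_i$, put $R_x=P_x\cup Q_x\cup B_x$. This set is connected, meets $J$, and avoids the free sets of all the models. It is adjacent to every free set of $\M_i$, because $B_x$ is. As $x$ ranges over $S$, the sets $P_x\cup B_x$ are pairwise disjoint, and so are the sets $Q_x$. Thus \emph{every vertex lies in at most two of the sets $R_x$}. For each $i$, distribute the $2r$ sets $R_x$ $(x\in S_i)$ among the $r$ free sets of $\M_i$, two to each.

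Contract each free set to a vertex, and let $F$ be the set of these $qr$ vertices. Suppose that a vertex set $Y$ meets every path from $F$ to $J$. For each $f\in F\setminus Y$, both sets $R_x$ given to $f$ must meet $Y\setminus F$. Therefore $2|F\setminus Y|\le2|Y\setminus F|$, that is, $|Y|\ge|F|$. By Menger's theorem there are $|F|$ disjoint paths from $F$ to $J$, each meeting $J$ only in its last vertex. Undo the contractions and extend each free set along its path. This gives the required models.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $D=2^{12000}$. We use induction on $t$. Wagner's bound covers $t\le12000$, so let $t>12000$. Suppose that $G$ has no $K_t$ minor and $\chi(G)\ge165t+D$. Put
\[
a=\lceil t/31\rceil,\qquad q=31,\qquad r=6a,\qquad m=165\cdot18a+D=2970a+D.
\]
Then $a\ge388$ and $18a<31a-30\le t\le31a$. By induction, every graph with chromatic number at least $m$ has a $K_{3r}$ minor. Also, since $13a\ge4950$,
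\[
\chi(G)\ge165(31a-30)+D=m+2145a-4950\ge m+2132a.
\]

\begin{enumerate}
\item By (A) with $k=2qr=372a$, the graph $G$ has a $2qr$-connected subgraph $G'$ with $\chi(G')\ge m+1388a$.

\item Apply Lemma~\ref{split} to $G'$, then to both resulting subgraphs, and so on, for five rounds. Each round loses at most $4t\le124a$. We obtain $32$ pairwise disjoint subgraphs of $G'$, each with chromatic number at least $m+768a$.

\item In one of these, take a subgraph $J$ given by (B) with $s=qr=186a$. This is possible since $m>2604a=14s$. In the other $31$, use (A) with $k=2r=12a$ to find $2r$-connected subgraphs $H_1,\dots,H_{31}$ with $\chi(H_i)\ge m+744a=m+4qr$.
\end{enumerate}
By Lemma~\ref{attach}, $G'$ has $31$ vertex-disjoint $K_{6a}$-models in which every branch set contains exactly one vertex of $J$.

The projective plane of order $5$ has $31$ points and $31$ lines. Each line has $6$ points, and every two points lie on a common line. Index our models by the lines. A \emph{label} is a pair $(p,j)$, where $p$ is a point and $j\in\{1,\dots,a\}$. For each line $\ell$, assign the $6a$ labels $(p,j)$ with $p\in\ell$ bijectively to the branch sets of the model indexed by $\ell$. Then any two labels occur together in some model.

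For each label $\lambda$, let $U_\lambda$ be the union of the branch sets labelled $\lambda$, and let $Z_\lambda=U_\lambda\cap V(J)$. The sets $U_\lambda$ are pairwise disjoint and pairwise adjacent, and the sets $Z_\lambda$ partition a set of $s$ vertices of $J$. By the choice of $J$, there are pairwise disjoint connected sets $T_\lambda\supseteq Z_\lambda$ in $J$. The $31a$ sets $U_\lambda\cup T_\lambda$ are connected, pairwise disjoint and pairwise adjacent. Since $31a\ge t$, the graph $G$ has a $K_t$ minor, a contradiction. \qed

\begin{thebibliography}{99}\small

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{DP} M.~Delcourt and L.~Postle, Reducing linear Hadwiger's conjecture to coloring small graphs, \emph{J. Amer. Math. Soc.} 38 (2025).

\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

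\bibitem{GN} A.~Gir\~ao and B.~Narayanan, Subgraphs of large connectivity and chromatic number, \emph{Bull. London Math. Soc.} 54 (2022).

\bibitem{GX} Y.~Gu and R.~Xu, A shorter proof of the linear list Hadwiger conjecture, arXiv:2610.01946.

\bibitem{Kos} A.~V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984).

\bibitem{Lin} X.~Lin, Coloring small $K_t$-minor-free graphs, arXiv:2609.08713.

\bibitem{LL} C.-H. Liu and J.~Luo, Beyond halfway to Hadwiger's conjecture, arXiv:2609.06867.

\bibitem{Ngu} T.~H. Nguyen, Highly connected subgraphs with large chromatic number, \emph{SIAM J. Discrete Math.} 38 (2024); arXiv:2206.00561.

\bibitem{NPS} S.~Norin, L.~Postle and Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, \emph{Adv. Math.} 422 (2023).

\bibitem{NS} S.~Norin and R.~Steiner, preprint proving the linear Hadwiger conjecture, 2026; as described in \cite[Section 1.1]{PW}.

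\bibitem{OAI} OpenAI, A linear list-coloring bound in terms of the Hadwiger number, preprint, 2026, \texttt{github.com/openai/math}; summarised in \cite[Section 2.1]{PW}.

\bibitem{PW} L.~Postle and D.~R. Wood, Every $K_{t+1}$-minor-free graph is $200t$-colourable, arXiv:2612.07294.

\bibitem{TW} R.~Thomas and P.~Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\bibitem{Tho} A.~Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).

\bibitem{Wag} K.~Wagner, Beweis einer Abschw\"achung der Hadwiger-Vermutung, \emph{Math. Ann.} 153 (1964).

\end{thebibliography}
\end{document}
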